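# Validity of the First-Order Approach in Repeated Moral Hazard with Hidden Savings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study repeated moral hazard when the agent can save and borrow in secret. The first-order approach (FOA) replaces incentive compatibility with an effort condition and an Euler equation. In the standard discrete-time model, general sufficient conditions on primitives are known only for two periods. We give such conditions for every finite horizon. With CRRA utility and relative risk aversion below one, the FOA is valid once reservation utility is high enough, under a static condition that is necessary up to ties. For every CRRA coefficient, it is valid when effort costs are small.

With log utility, and in some other cases, the threshold is independent of the horizon and the result covers infinite horizons. We also show that the known two-period conditions do not suffice for long horizons.

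## 1 Introduction

In repeated moral hazard with hidden savings, a principal pays an agent a wage that depends on the history of output. Each period, the agent privately chooses how hard to work and how much to save or borrow. The principal looks for the cheapest contract that the agent accepts and obeys. The model is a workhorse for unemployment insurance, taxation, and executive pay.

The usual way to solve it is the first-order approach. One keeps the agent's first-order condition for effort and her Euler equation, and drops all other incentive constraints. The problem then becomes recursive in promised utility and marginal utility (Werning 2002; Ábrahám and Pavoni 2008).

The difficulty is that shirking and saving are complements. An agent who shirks expects low wages and wants to save, and an agent who has saved cares less about wages and wants to shirk. Kocherlakota (2004) showed that these joint deviations can invalidate the approach. Ábrahám, Koehne, and Pavoni (2011) found sufficient conditions for two periods. For longer horizons, the known results use special preferences, timing, or technologies. Otherwise, validity is checked numerically after solving the relaxed problem.

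Theorem 1 gives sufficient conditions on primitives for any number of periods, with CRRA utility and finitely many outputs. If relative risk aversion is below one, the approach is valid at all sufficiently high reservation utilities. The condition on the technology is static. It is implied by the conditions of Rogerson (1985b), and it allows linear and binomial technologies, which the two-period theory excludes. More generally, the approach is valid whenever effort costs are small relative to the scale of utility. For log utility, this includes the infinite-horizon model. Proposition 3 shows that new conditions are needed: those of Ábrahám, Koehne, and Pavoni are insufficient for long horizons.

The idea comes from Azevedo and Wolff (2025), who study the static problem. They observe that the approach need not be valid at every reservation utility to be useful. Raising reservation utility reshapes the relaxed contract until the convexity of effort costs outweighs the source of nonconcavity. Their source of nonconcavity is the limited-liability kink, and ours is the complementarity between shirking and saving. At high reservation utility, incentives require only small percentage changes in wages, so shirking barely moves expected marginal utility. The gain from saving after shirking is then of second order in the stakes, while the loss from shirking is of first order.

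Section 2 gives an example, Section 3 the model, and Section 4 the theorem. Section 5 outlines the proof, which the appendix completes. Section 6 has applications. Section 7 covers counterexamples, limitations, and earlier work.

## 2 Clarifying Example

Consider two dates, no discounting, no interest, and utility $u(x)=2(\sqrt x-1)$. The agent chooses a success probability $a\in[1/4,3/4]$ at cost $7a/2+a^2/2$. The principal wants $a=1/2$. He pays $w_0$ at the first date, and $w_H$ or $w_L$ at the second.

The effort condition and the Euler equation leave one free parameter $r>1$:
$$\sqrt{w_H}=r+1,\qquad \sqrt{w_L}=r-1,\qquad \sqrt{w_0}=r-1/r .$$
Cost and utility both increase with $r$, so reservation utility determines $r$. Let $P(a,e)$ be the agent's payoff from effort $a$ and saving $e$. At $(1/2,0)$,
$$P_{aa}=-1,\qquad P_{ae}=-\frac{2}{r^2-1},\qquad P_{ee}=-\frac{w_0^{-3/2}}{2}-\frac{(r+1)^{-3}+(r-1)^{-3}}{4}.$$

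At $r=2$, we have $P_{aa}P_{ee}=11/27<12/27=P_{ae}^2$. The payoff is concave in each choice separately, but the agent gains by shirking and saving together. As $r$ grows, $P_{aa}P_{ee}\sim r^{-3}$ while $P_{ae}^2\sim4r^{-4}$. So this deviation stops being profitable at high reservation utility.

Longer horizons add two problems. First, the agent can build up savings over many periods, which weakens all later incentives. Second, incentives must hold after every history, including very unlikely ones. The relaxed problem has no closed form in general and is not convex, so we need another way to control its solution after those histories.

## 3 Model

### 3.1 Model

Dates are $t=0,\dots,T$, with $T\in\{1,2,\dots,\infty\}$. At each $t<T$, the agent chooses an **action** $a_t$ in a compact interval $\mathcal A$. **Output** $y_{t+1}$ is then drawn from a finite set $\mathcal Y$ with probabilities $f(y\mid a_t)>0$. A **history** at date $t$ is $h\in\mathcal Y^t$. Its successors are written $hy$, and $n=T-t$ is the number of actions that remain.

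The agent consumes $x_t>0$ and has utility
$$\mathbb E\sum_{t\le T}\beta^t u(x_t)-\kappa\,\mathbb E\sum_{t<T}\beta^t c(a_t),\qquad u(x)=\frac{x^{1-\gamma}-1}{1-\gamma}.$$
Here $\beta\in(0,1]$, $\gamma>0$, and $u=\log$ if $\gamma=1$. The parameter $\kappa>0$ scales effort costs. Both parties face the gross interest rate $R>0$.

Fix a **plan** $\alpha$, which gives an intended action $\alpha_h$ at each nonterminal history. A **contract** is a collection of wages $w_h>0$ such that, under the plan, the cost $C(w):=\mathbb E\sum_tR^{-t}w_t$ and the sum $\mathbb E\sum_t\beta^t|u(w_t)|$ are finite.

The agent may use any history-dependent actions and consumption that satisfy
$$\sum_tR^{-t}x_t\le\sum_tR^{-t}w_t\quad\text{along every complete output path.}$$
She can therefore save and borrow freely, but cannot default. If $T=\infty$, we evaluate a deviation by the limit superior of its expected truncated payoffs. As usual, the principal loses nothing by recommending zero savings. **Obedience** means following $\alpha$ and consuming the wage. Write $U_h=V_h-\kappa J_h$ for the continuation utility from obedience, where $V_h$ comes from consumption and $J_h$ from effort.

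The **cost-minimization problem** is to minimize $C(w)$ subject to
$$U_\varnothing\ge\bar U,\tag{IR}$$
$$\text{obedience is optimal for the agent.}\tag{GIC}$$
The **relaxed problem** replaces (GIC) with two necessary conditions at each nonterminal history:
$$\beta\sum_yf_a(y\mid\alpha_h)U_{hy}=\kappa c'(\alpha_h),\tag{LIC}$$
$$u'(w_h)=\beta R\sum_yf(y\mid\alpha_h)u'(w_{hy}).\tag{EE}$$
In (LIC), the equality becomes $\le$ if $\alpha_h=\min\mathcal A$ and $\ge$ if $\alpha_h=\max\mathcal A$.

The **first-order approach is valid** if the relaxed problem has a solution and all of its solutions satisfy (GIC). The two problems then have the same solutions.

### 3.2 Assumptions and notation

**Maintained assumptions.** The functions $f(y\mid\cdot)$ and $c$ are twice continuously differentiable. On $\mathcal A$, both $c''$ and the Fisher information $I(a):=\sum_yf_a(y\mid a)^2/f(y\mid a)$ are positive.

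**Notation.** Let
$$G:=(\beta R)^{1/\gamma},\qquad \rho:=G^{1-\gamma},\qquad\theta:=\beta\rho=G/R,\qquad S_n:=\sum_{j=0}^n\theta^j .$$
First-best consumption grows by the factor $G$, and the scale of utility grows by the factor $\rho$. The **long-horizon case** is $\theta<1\le\rho$. We allow $T=\infty$ only in this case.

Define the **reservation wage** $\bar w$ by $\bar U=\sum_{t\le T}\beta^tu(G^t\bar w)$. The **relative stakes** and the **horizon factor** are
$$\varepsilon:=\frac{\kappa}{\bar w^{1-\gamma}},\qquad \Gamma_n:=\begin{cases}1&\text{if }\gamma=1,\\ \sum_{j=0}^{n-1}\rho^{-j}&\text{if }\gamma\ne1.\end{cases}$$

Suppose the plan is constant at an interior action $a_0$. The **score** is $s(y):=f_a(y\mid a_0)/f(y\mid a_0)$, and the **limit loss** from action $a$ is
$$\ell_0(a):=c(a)-c(a_0)-\frac{c'(a_0)}{I(a_0)}\sum_yf(y\mid a)s(y).$$
This is what an agent loses by choosing $a$ in a static problem where her utility from pay is affine in the score.

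**Condition 1 (Static incentives).** There is $\mu>0$ such that $\ell_0(a)\ge\mu(a-a_0)^2$ for all $a\in\mathcal A$.

## 4 Main Result

**Theorem 1 (Validity with hidden savings).** *Suppose either:*

*(i) the plan is constant at an interior action, and Condition 1 holds; or*

*(ii) $f(y\mid a)$ is affine in $a$, and the plan is arbitrary.*

*Then there is $\varepsilon^*>0$ such that the first-order approach is valid whenever*
$$\varepsilon\,\Gamma_T\le\varepsilon^*.$$
*The number $\varepsilon^*$ does not depend on $\kappa$ or $\bar U$. Under (ii), it does not depend on the plan. In the long-horizon case, it does not depend on $T$.*

*Conversely, suppose the plan is constant at an interior action and $\ell_0(a)<0$ for some $a$. Then the approach fails whenever $\varepsilon\Gamma_T$ is sufficiently small.*

Substituting the definitions of $\varepsilon$ and $\Gamma_T$ gives the following cases.

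**Corollary 1 (Risk aversion and horizon).** *Assume (i) or (ii) of Theorem 1.*

*(i) If $\gamma<1$ and $T<\infty$, the approach is valid at all sufficiently high reservation utilities. If also $\beta<1$ and $\beta R=1$, it suffices that $\bar w^{1-\gamma}\ge\kappa T/\varepsilon^*$, with $\varepsilon^*$ independent of $T$.*

*(ii) If $\gamma<1$, $\beta R>1$, and $\theta<1$, one reservation-wage threshold works for every $T\le\infty$.*

*(iii) If $\gamma=1$ and $\beta<1$, there is $\kappa^*>0$ such that the approach is valid for all $\kappa\le\kappa^*$, all $\bar U$, and all $T\le\infty$.*

*(iv) If $\gamma>1$ and $T<\infty$, the approach is valid when $\kappa\bar w^{\gamma-1}$ is sufficiently small. If $\beta R<1$ and $\theta<1$, one threshold works for every $T\le\infty$.*

## 5 Proof of the Main Result

We first describe the relaxed solution after every history. We then bound the agent's gain from all joint deviations.

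Throughout, a **constant** may depend on $f,c,\gamma,\beta,R$, and on $a_0$ when the plan is assumed constant. Outside the long-horizon case, it may also depend on $T$. It depends on nothing else. The letter $K$ denotes a positive constant that can change between lines. The symbols $O(\cdot)$ and $o(\cdot)$, and the word "small," are uniform in the same sense.

### 5.1 Solution to the Relaxed Problem

Define the **certainty-equivalent wage** $X_h$ and the **local stakes** $\varepsilon_h$ by
$$V_h=\sum_{j=0}^n\beta^ju(G^jX_h),\qquad \varepsilon_h:=\kappa X_h^{\gamma-1}.$$

**Proposition 1 (Relaxed solutions).** *If $\varepsilon\Gamma_T$ is small, the relaxed problem has a solution. Every solution satisfies the following at every nonterminal history $h$.*

*(i) $\varepsilon_h\Gamma_n\le2\varepsilon\Gamma_T$.*

*(ii) $w_h=X_h(1+O(\varepsilon_h))$ and $w_{hy}=Gw_h(1+O(\varepsilon_h))$.*

*(iii) If the plan is constant at an interior $a_0$, there is a number $A_h$ such that, as $\varepsilon\Gamma_T\to0$,*
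$$\frac{\beta U_{hy}}{\kappa}=A_h+\frac{c'(a_0)}{I(a_0)}s(y)+o(1).$$

The proof compares each continuation contract with an explicit benchmark that promises the same utility. The principal cannot always switch to the cheaper of the two, because lowering the current wage can violate the previous Euler equation. But he can switch if the benchmark pays at least as much today. So an optimal continuation either costs no more than the benchmark or pays more today.

Either property bounds its risk. Risk is costly, and it also lowers the current wage through precautionary saving. To second order, the two bounds coincide. The comparison is conditional on $h$, so it does not weaken when $h$ is unlikely.

### 5.2 Validity of the First-Order Approach

Define the **one-step loss** and the **wage risk** at $h$ by
$$\ell_h(a):=\kappa[c(a)-c(\alpha_h)]-\beta\sum_y[f(y\mid a)-f(y\mid\alpha_h)]U_{hy},\qquad \zeta_h:=\max_y\left|\frac{w_{hy}}{Gw_h}-1\right|.$$
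The loss $\ell_h(a)$ is the cost to the agent of choosing $a$ once, without saving.

**Proposition 2 (Joint deviations).** *There are constants $\zeta^*,K^*>0$ with the following property. Suppose a contract satisfies (EE) and, at every nonterminal history, $\zeta_h\le\zeta^*$ and*
$$\ell_h(a)\ge K^*w_h^{1-\gamma}\zeta_h^2\,(a-\alpha_h)^2\quad\text{for all }a\in\mathcal A.\tag{1}$$
*Then it satisfies (GIC).*

*Proof of Theorem 1.* Take a relaxed solution. By Proposition 1, $\zeta_h=O(\varepsilon_h)$ and $w_h^{1-\gamma}=O(\kappa/\varepsilon_h)$. Also, $\varepsilon_h\le2\varepsilon\Gamma_T$. Hence $\zeta_h\le\zeta^*$ when $\varepsilon\Gamma_T$ is small, and the right side of (1) is at most $K\kappa\varepsilon\Gamma_T(a-\alpha_h)^2$. It remains to bound $\ell_h(a)$ below by a positive constant times $\kappa(a-\alpha_h)^2$.

Under (ii), affinity of $f$ and (LIC) give
$$\ell_h(a)\ge\kappa[c(a)-c(\alpha_h)-c'(\alpha_h)(a-\alpha_h)]\ge\tfrac{\kappa}{2}\big(\min_{\mathcal A} c''\big)(a-\alpha_h)^2 .$$

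For a constant interior plan, let $r_h(y)=o(1)$ be the remainder in Proposition 1(iii). By (LIC), $\sum_yf_a(y\mid a_0)r_h(y)=0$. Taylor's theorem then gives
$$\frac{\ell_h(a)}{\kappa}=\ell_0(a)-\sum_y[f(y\mid a)-f(y\mid a_0)]r_h(y)=\ell_0(a)+o(1)(a-a_0)^2 .$$
Under Condition 1, this is at least $\mu(a-a_0)^2/2$ when $\varepsilon\Gamma_T$ is small. If instead $\ell_0(a)<0$, then $\ell_\varnothing(a)<0$ when $\varepsilon\Gamma_T$ is small, so (GIC) fails. ∎

The argument for Proposition 2 has three steps. First, we bound the value of a hidden balance by the value of spreading it over more periods than the agent actually has. Second, this generous bound leaves slack in her Bellman inequality, and the slack is locally quadratic in savings. Third, shirking changes the return to saving by $O(\zeta_h|a-\alpha_h|)$. Optimizing against the slack yields at most the square of this amount, which (1) covers. The same slack is available every period, so errors do not accumulate.

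## 6 Applications

### 6.1 Common Technologies

Suppose $c'(a_0)\ge0$ and the expected score $\sum_yf(y\mid a)s(y)$ is concave in $a$. The expected score has value $0$ and slope $I(a_0)$ at $a_0$, so it is at most $I(a_0)(a-a_0)$. Condition 1 then holds with $\mu=\min c''/2$.

This covers all technologies with monotone likelihood ratios and a distribution function that is convex in effort. It also covers binomial output, where the expected score is linear. Linear and binomial technologies do not have log-convex distribution functions, so the two-period theorem of Ábrahám, Koehne, and Pavoni does not apply to them.

### 6.2 Closed-Form Solutions

Let utility be logarithmic, $\mathcal Y=\{L,H\}$, and $T<\infty$, with a plan that is constant at an interior $a_0$. Backward induction on (LIC) and (EE) shows that $V_h-S_n\log w_h$ depends only on the date, and that
$$\log\frac{w_{hH}}{w_{hL}}=\Delta_n:=\frac{\kappa c'(a_0)}{f_a(H\mid a_0)(S_n-1)},\qquad \frac{w_{hL}}{w_h}=\beta R\big[f(L\mid a_0)+f(H\mid a_0)\exp(-\Delta_n)\big].\tag{2}$$
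The initial wage is set by (IR). Under Condition 1 and for small $\kappa$, Theorem 1 shows that this contract is optimal against all deviations.

### 6.3 Limited Liability

In parts (i) and (ii) of Corollary 1, Proposition 1 implies that wages tend to infinity as $\bar U\to\infty$, uniformly over histories. Any fixed wage floor is therefore slack at high reservation utility, and the same contracts remain optimal when it is imposed.

## 7 Discussion

### 7.1 The Principal's Problem

Suppose the principal also chooses the plan, to maximize any function of the plan minus $C(w)$. With affine $f$, the threshold in Theorem 1 is the same for all plans, including history-dependent plans and plans with boundary actions. So, when $\varepsilon\Gamma_T\le\varepsilon^*$, the principal's problem and its relaxation have the same value and the same solutions. For other technologies, we cover only constant plans.

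### 7.2 Counterexamples and Limitations

***The two-period conditions.*** Ábrahám, Koehne, and Pavoni (2011) prove validity for $T=1$ under three conditions: nonincreasing absolute risk aversion, monotone likelihood ratios, and a distribution function that is log-convex in effort. One might hope that the same conditions work for every horizon. They do not.

**Proposition 3 (Failure of the two-period conditions).** *Let $u=\log$ and $\beta=R=\kappa=1$. For every finite $T\ge24$, there is a two-output model with a constant interior plan that satisfies these three conditions and Condition 1, but in which the first-order approach fails at every reservation utility.*

In the example, the agent shirks a little every period, saves early in life, and spends late. We do not claim that 24 is the shortest such horizon.

***Risk aversion.*** High reservation utility alone is enough exactly when $\gamma<1$. Proposition 3 shows that it is not enough when $\gamma=1$.

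For $\gamma>1$, take $T=1$, $\beta=R=\kappa=1$, and success probability $a$. Contracts that satisfy (LIC) and (EE) are indexed by $w_H$, and all three wages increase with $w_H$. As $\bar U$ approaches its feasible supremum, $w_H\to\infty$ and $w_L^{1-\gamma}\to(\gamma-1)c'(a_0)$. Since the initial wage is at least $w_L$, the determinant of the agent's Hessian in effort and saving is at most
$$2\gamma c''(a_0)w_L^{-\gamma-1}-(w_L^{-\gamma}-w_H^{-\gamma})^2 .$$
If $2\gamma c''(a_0)<(\gamma-1)c'(a_0)$, this is eventually negative. The approach then fails at all high feasible reservation utilities.

***What remains open.*** We assume CRRA utility and finitely many outputs, and we do not compute $\varepsilon^*$. Theorem 1 says nothing about $T=\infty$ when $\gamma\ne1$ and $\rho\le1$. This includes $\beta R=1$ without log utility. In those cases, our bounds allow a long run of extreme outputs to take the contract out of the low-stakes region.

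### 7.3 Literature Review

***The First-Order Approach with Hidden Savings.*** Rogerson (1985b) and Jewitt (1988) give the classic static conditions. Rogerson (1985a) shows that the agent wants to save under the optimal repeated contract, and we use his perturbation in Lemma 2. Werning (2002) and Ábrahám and Pavoni (2008) develop the recursive relaxed problem, and the latter give a numerical test of validity. Ábrahám, Koehne, and Pavoni (2011) is the closest theorem. It allows more general utility and arbitrary stakes, but only two periods.

***Long Horizons.*** With CARA utility and monetary effort costs, savings do not affect effort incentives (Fudenberg, Holmström, and Milgrom 1990; Williams 2015). Mitchell and Zhang (2010) and He (2012) solve special continuous-time models in which joint deviations bind.

Edmans, Gabaix, Sadzik, and Sannikov (2012) verify a closed-form contract with private saving when effort costs are sufficiently convex. Their agent sees the noise before acting, which pins down incentives state by state. Our small-stakes condition is similar in spirit, but our agent acts before the noise and the relaxed contract is generally not explicit.

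Di Tella and Sannikov (2021) verify global incentive compatibility in a continuous-time model of fund diversion. We borrow their idea of bounding off-path utility by an explicit function of hidden savings. Nakajima (2023) argues for the first-order formulation in continuous time using a stochastic HJB equation. In discrete time, the counterexamples above rule out an unconditional result.

To our knowledge, Theorem 1 is the first result to validate the approach from primitives beyond two periods, for a general class of technologies, with standard timing and separable effort costs.

***High Reservation Utility.*** Our strategy is that of Azevedo and Wolff (2025), whose extension to $\gamma<1$ also uses concavity of the expected score. The affine limit of static contracts is due to Chade and Swinkels (2020), and Chade and Swinkels (2024) use it to check global incentives. Condition 1 is a check of that kind. These papers have no savings. Our additions are the comparison argument that controls the nonconvex relaxed problem after every history, and the bound on joint deviations that is uniform in the horizon.

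## 8 Conclusion

Hidden savings can invalidate the first-order approach, and the two-period remedy does not extend to long horizons. But the gain from combining shirking with saving is of second order in the stakes. When the stakes are low relative to the scale of utility, a static condition on the technology decides whether the approach is valid, up to ties. For relative risk aversion below one and any finite horizon, this is so at all sufficiently high reservation utilities.

# Appendix

## A Proofs

### A.1 Notation and Utility Parametrization

Under our convention on constants, $S_n$, $|J_h|$, $\rho^{-j}$ for $j\le T$, $1/f$, $1/I$, and all scores are bounded by $K$. So is $\sum_{j\le T}\theta^j(j+1)^3\exp(\eta j)$ for small $\eta>0$. We often use the identity $u(xz)=u(x)+x^{1-\gamma}u(z)$.

Fix a history $h$ at date $t$ with $n\ge1$, and a reference wage $X>0$. Write the continuation contract in normalized utility units:
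$$v_j:=u\!\left(\frac{w_{t+j}}{G^jX}\right),\qquad \hat\varepsilon:=\kappa X^{\gamma-1},\qquad\tau:=\hat\varepsilon\,\Gamma_n\ge\hat\varepsilon .$$
Let $\mathbb E_j$ be the expectation under the plan, conditional on $h$ and the next $j$ outputs. For an adapted process $z$, let
$$\langle z\rangle:=\sum_{j=0}^n\theta^j\,\mathbb E_0[z_j].$$

Let $k:=u^{-1}$ and $g:=u'\circ k$, and define
$$D_k(v):=k(v)-1-v,\qquad D_g(v):=g(v)-1+\gamma v .$$
The function $g$ is strictly decreasing. Each $D\in\{D_k,D_g\}$ is smooth and convex, with $D(0)=D'(0)=0$ and $D''(0)=\gamma$. In particular, $D\ge0$.

Continuation utility and cost are
$$V_h=\sum_{j=0}^n\beta^ju(G^jX)+X^{1-\gamma}\langle v\rangle,\qquad \mathbb E_0\sum_{j=0}^nR^{-j}w_{t+j}=X\big(S_n+\langle v\rangle+\langle D_k(v)\rangle\big).\tag{3}$$
Thus $X=X_h$ if and only if $\langle v\rangle=0$. Equation (EE) becomes $g(v_j)=\mathbb E_jg(v_{j+1})$.

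Let $s_{j+1}$ and $I_j$ be the score and Fisher information at the action $\alpha_{t+j}$ intended at date $t+j$. Let $\sigma_j:=c'(\alpha_{t+j})+\beta\,\mathbb E_j[s_{j+1}J_{t+j+1}]$, so that $|\sigma_j|\le K$. Equality in (LIC) becomes
$$\mathbb E_j\Big[s_{j+1}\sum_{i=j+1}^n\theta^{i-j}v_i\Big]=\hat\varepsilon\rho^{-j}\sigma_j.\tag{4}$$

Define a martingale $m$ by $m_0=0$ and
$$m_{j+1}-m_j:=\frac{\rho^{-j}\sigma_j\,s_{j+1}}{I_j\,(S_{n-j}-1)}.$$
Then $\hat\varepsilon m$ satisfies (4), and $|m_{j+1}-m_j|\le K\rho^{-j}$. Let $q_j$ be the largest value of $\mathbb E_j[(m_{j+1}-m_j)^2]$ over the histories $j$ periods after $h$, and let
$$Q:=\sum_{j=0}^n\theta^j\sum_{i<j}q_i .$$
We have $\langle m^2\rangle\le Q\le K$. For a constant plan, $\langle m^2\rangle=Q$.

Finally, for $D\in\{D_k,D_g\}$, let $\mathcal B(v,z):=D(v)-D(z)-D'(z)(v-z)$. Since $D$ is convex and $D''\ge\gamma/2$ near zero, $\mathcal B(v,z)\ge K^{-1}\min\{(v-z)^2,|v-z|\}$ for all $v$ and all small $|z|$. For a uniformly small process $z$, the Cauchy–Schwarz inequality then gives
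$$\langle|v-z|\rangle\le K\big(\langle\mathcal B(v,z)\rangle^{1/2}+\langle\mathcal B(v,z)\rangle\big).\tag{5}$$

### A.2 Proof of Proposition 1

The **one-sided problem** is the relaxed problem with (EE) weakened to
$$u'(w_h)\ge\beta R\sum_yf(y\mid\alpha_h)u'(w_{hy}).\tag{EE$'$}$$
In normalized units, this is $g(v_j)\ge\mathbb E_jg(v_{j+1})$.

**Lemma 1 (Benchmark).** *If $\tau$ is small, there is a continuation contract $v^\circ$ that satisfies $\langle v^\circ\rangle=0$, (4), and (EE′). As $\tau\to0$,*
$$\max\big\{\langle D_k(v^\circ)\rangle,\ S_n(g(v^\circ_0)-1)\big\}\le\tfrac\gamma2\hat\varepsilon^2\,(Q+o(1)).\tag{6}$$

*Proof.* Let $v^\circ:=\hat\varepsilon m+d$, where $d$ is the deterministic sequence given by
$$d_{j+1}-d_j=\delta_j:=\tfrac12\hat\varepsilon^2(1+\sqrt\tau)q_j,\qquad S_nd_0=-\tfrac12\hat\varepsilon^2(1+\sqrt\tau)Q .$$
Then $\langle v^\circ\rangle=0$. Equation (4) holds because scores have mean zero. Moreover,
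$$|d_j|\le K\hat\varepsilon^2(j+1),\qquad |v^\circ_j|\le K\hat\varepsilon\Big(1+\sum_{i<j}\rho^{-i}\Big)\le K\hat\varepsilon(j+1).$$
If $\gamma\neq1$, it follows that $|v_j^\circ|\le K\tau$. Hence, for every $\gamma$, $\lambda_j:=1+(1-\gamma)v^\circ_j=1+O(\tau)$. In particular, $v_j^\circ$ lies in the range of $u$.

We next check (EE′). Homogeneity gives
$$g(v^\circ_{j+1})=g(v^\circ_j)\,g(z),\qquad z:=\frac{\hat\varepsilon(m_{j+1}-m_j)+\delta_j}{\lambda_j}.$$
We have $|z|\le K\hat\varepsilon\sqrt{q_j}$ and $g(z)=1-\gamma z+\gamma z^2/2+O(|z|^3)$. Therefore
$$\mathbb E_jg(z)-1\le\frac{\gamma\hat\varepsilon^2q_j}{2}\left[-\frac{1+\sqrt\tau}{\lambda_j}+\frac1{\lambda_j^2}+O(\hat\varepsilon)\right]=\frac{\gamma\hat\varepsilon^2q_j}{2}\big[-\sqrt\tau+O(\tau)\big]\le0 .$$

It remains to prove (6). On the values taken by $v^\circ$, we have $D_k(v)=\gamma v^2/2+O(|v|^3\exp|v|)$. The bounds above give
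$$\langle D_k(v^\circ)\rangle=\tfrac\gamma2\hat\varepsilon^2\langle m^2\rangle+O(\hat\varepsilon^3).$$
They also show that cost and utility are summable. Finally,
$$S_n(g(v_0^\circ)-1)=-\gamma S_nd_0+O(\hat\varepsilon^4)=\tfrac\gamma2\hat\varepsilon^2(1+\sqrt\tau)Q+O(\hat\varepsilon^4).\qquad∎$$

**Lemma 2 (Existence and binding Euler equations).** *If $\varepsilon\Gamma_T$ is small, the one-sided problem has a solution. Every solution satisfies (EE) and $X_\varnothing=\bar w(1+O(\varepsilon))$. The relaxed and one-sided problems therefore have the same solutions.*

*Proof.* Normalize at the initial history, with $X$ defined by $S_Tu(X/\bar w)=\varepsilon J_\varnothing$. Then $X=\bar w(1+O(\varepsilon))$, and (IR) becomes $\langle v\rangle\ge0$. The benchmark is feasible. By (3) and (6), we may restrict attention to feasible contracts with
$$\langle v\rangle+\langle D_k(v)\rangle\le K\varepsilon^2 .$$
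Both terms are nonnegative. So $v_0=O(\varepsilon)$ and $S_Tu(X_\varnothing/X)=\langle v\rangle=O(\varepsilon^2)$, which gives the claim about $X_\varnothing$.

Take a minimizing sequence. Every history has positive probability, so the cost bound keeps each wage bounded above. By (EE′), $\mathbb E_0g(v_j)\le g(v_0)\le2$, which keeps each wage away from zero. A subsequence therefore converges history by history to positive wages. The inequalities (EE′) pass to the limit, and cost is lower semicontinuous by Fatou's lemma.

If $T<\infty$, the remaining constraints also pass to the limit. Suppose $T=\infty$. Since $D_g\ge0$, we have $v\ge-g(v)/\gamma$. For each $\eta>0$, there is $K_\eta>0$ such that $v\le\eta k(v)+K_\eta$. Thus, along the sequence,
$$\sum_{j>N}\theta^j\,\mathbb E_0|v_j|\le\eta\langle k(v)\rangle+\Big(K_\eta+\frac2\gamma\Big)\sum_{j>N}\theta^j .$$
Since $\langle k(v)\rangle\le K$, these tails vanish uniformly as $N\to\infty$. So the limit has summable utility, every $V_h$ converges, and (IR) and (LIC) pass to the limit. This proves existence.

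Now suppose (EE′) is slack at some history $h$ of a solution. Raise $u(w_h)$ by $\beta\eta$ and lower every $u(w_{hy})$ by $\eta$. This leaves $V_h$ unchanged and shifts all $V_{hy}$ equally, so it preserves (IR) and (LIC). It relaxes (EE′) at the predecessor and the successors of $h$. For small $\eta>0$, (EE′) still holds at $h$. By Jensen's inequality, the derivative of the continuation cost in $\eta$ is
$$\frac{\beta}{u'(w_h)}-\frac1R\sum_y\frac{f(y\mid\alpha_h)}{u'(w_{hy})}\le\frac{\beta}{u'(w_h)}-\frac{1}{R\sum_yf(y\mid\alpha_h)u'(w_{hy})}<0 .$$
This contradicts optimality. ∎

**Lemma 3 (Comparison).** *Let $\varepsilon\Gamma_T$ be small, and take a relaxed solution. Normalize at a nonterminal history $h$ with $X=X_h$. If $\tau$ is small, then for at least one $D\in\{D_k,D_g\}$,*
$$\langle D(v)\rangle\le\tfrac\gamma2\hat\varepsilon^2(Q+o(1)).\tag{7}$$

*Proof.* We have $\langle v\rangle=\langle v^\circ\rangle=0$.

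Suppose $v_0^\circ\ge v_0$. Replacing $v$ with $v^\circ$ leaves $V_h$ unchanged and weakly lowers $u'(w_h)$. The new contract is feasible in the one-sided problem. By Lemma 2 and (3), $\langle D_k(v)\rangle\le\langle D_k(v^\circ)\rangle$.

Suppose instead $v_0^\circ<v_0$. By (EE), $\mathbb E_0g(v_j)=g(v_0)$ for every $j$. Hence
$$\langle D_g(v)\rangle=S_n(g(v_0)-1)<S_n(g(v_0^\circ)-1).$$
In both cases, (6) gives (7). ∎

*Proof of Proposition 1.* Existence is Lemma 2. Fix a solution.

**Step 1: estimates where the local stakes are small.** Normalize at $h$ with $X=X_h$, so that $\hat\varepsilon=\varepsilon_h$. Suppose $\tau=\varepsilon_h\Gamma_n$ is small. Inequalities (7) and (5), with $z=0$, give
$$\langle|v|\rangle=O(\varepsilon_h).\tag{8}$$
In this sum, $v_0$ has weight one and each value of $v_1$ has weight at least $\theta\min f$. So both are $O(\varepsilon_h)$, which proves (ii) at $h$. Similarly,
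$$S_{n-1}\,u\!\left(\frac{X_{hy}}{GX_h}\right)=\sum_{j=1}^n\theta^{j-1}\,\mathbb E[v_j\mid hy]=O(\varepsilon_h).$$
Therefore $X_{hy}^{1-\gamma}=\rho X_h^{1-\gamma}(1+O(\varepsilon_h))$. For some constant $K_1$,
$$1/\varepsilon_{hy}\ge\rho\,(1/\varepsilon_h-K_1).\tag{9}$$

**Step 2: the local stakes stay small.** If $\gamma=1$, then $\varepsilon_h=\varepsilon$ at every history. Otherwise, let $\Lambda:=1/(2\varepsilon\Gamma_T)$. We may assume that $\Lambda\ge K_1$, and that Step 1 applies whenever $\tau\le1/\Lambda$.

We show by induction on the date that $1/\varepsilon_h\ge\Lambda\Gamma_n$. Lemma 2 gives this at the initial history. If it holds at $h$, then (9) and $\Gamma_n=1+\Gamma_{n-1}/\rho$ give
$$1/\varepsilon_{hy}\ge\Lambda\Gamma_{n-1}+\rho(\Lambda-K_1)\ge\Lambda\Gamma_{n-1}.$$
This proves (i). Step 1 then gives (ii) at every nonterminal history.

**Step 3: the shape of incentives.** Let the plan be constant at an interior $a_0$. Then $\sigma_j=c'(a_0)$, $Q=\langle m^2\rangle$, and $v$ satisfies (4). Fix an integer $N\ge1$ and let $m^N_j:=m_{\min\{j,N\}}$. Outside the long-horizon case, take $N=T$.

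Both $v$ and $\hat\varepsilon m^N$ satisfy (4) for $j<\min\{N,n\}$. Each increment $m_{j+1}-m_j$ is a deterministic multiple of $s_{j+1}$. Expanding $m^N$ into increments gives
$$\big\langle m^N(v-\hat\varepsilon m^N)\big\rangle=\sum_{j<\min\{N,n\}}\theta^j\,\mathbb E_0\Big[(m_{j+1}-m_j)\sum_{i>j}\theta^{i-j}(v_i-\hat\varepsilon m^N_i)\Big]=0 .$$

Take $D$ as in Lemma 3, and write $O_N$ for bounds that may depend on $N$. Since $|m^N|\le KN$,
$$D(\hat\varepsilon m^N)=\tfrac\gamma2\hat\varepsilon^2(m^N)^2+O_N(\hat\varepsilon^3),\qquad D'(\hat\varepsilon m^N)=\gamma\hat\varepsilon m^N+O_N(\hat\varepsilon^2).$$
Combining these with (7), (8), and the orthogonality above,
$$\big\langle\mathcal B(v,\hat\varepsilon m^N)\big\rangle\le\tfrac\gamma2\hat\varepsilon^2\big(\eta_N+o(1)\big)+O_N(\hat\varepsilon^3),\qquad\eta_N:=\langle m^2\rangle-\langle(m^N)^2\rangle .$$
In the long-horizon case, $\eta_N\le K\theta^N$. Otherwise, $\eta_N=0$. By (5), for fixed $N$ and $\tau\to0$,
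$$\hat\varepsilon^{-1}\big\langle|v-\hat\varepsilon m^N|\big\rangle\le K\sqrt{\eta_N}+o(1).\tag{10}$$

Effort costs do not depend on output under a constant plan. So, up to a term independent of $y$,
$$\frac{\beta U_{hy}}\kappa=\frac1{\hat\varepsilon}\sum_{j=1}^n\theta^j\,\mathbb E[v_j\mid hy].$$
With $\hat\varepsilon m^N$ in place of $v$, the right side is $(S_n-1)m_1=c'(a_0)s(y)/I(a_0)$. The substitution changes it by at most the left side of (10) divided by $f(y\mid a_0)$. Let $\varepsilon\Gamma_T\to0$, so that $\tau\to0$ by (i). Then, in the long-horizon case, let $N\to\infty$. This proves (iii). ∎

### A.3 Proof of Proposition 2

For $M>0$ and $b>-M$, define
$$\Phi(M,b):=Mu(1+b/M)=\int_0^b(1+z/M)^{-\gamma}dz .$$
The integral shows that $\Phi$ is nondecreasing in $M$, for either sign of $b$. Since $\Phi$ is concave and homogeneous of degree one, it is superadditive. Also, $u(w+b)-u(w)=u'(w)\Phi(w,b)$.

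Fix $\chi>0$. In the long-horizon case, choose it so that $\theta(1+\chi)^2<1$.

**Lemma 4 (Gain from saving).** *If $|p-1|$ is small, then for all $M>0$ and $e>-M$,*
$$p\,\Phi(M,e)\le\Phi((1+\chi)M,e)+KM(p-1)^2 .$$

*Proof.* By homogeneity, take $M=1$. We may assume $p^{1/\gamma}<1+\chi$. The derivative of $p\,\Phi(1,e)-\Phi(1+\chi,e)$ is positive exactly when
$$e<e^*:=\frac{(1+\chi)(p^{1/\gamma}-1)}{1+\chi-p^{1/\gamma}}.$$
The maximum is therefore attained at $e^*=O(|p-1|)$. By monotonicity of $\Phi$ in $M$, it is at most $(p-1)\Phi(1,e^*)=O((p-1)^2)$. ∎

*Proof of Proposition 2.* Let $\xi_{hy}:=w_{hy}/(Gw_h)$. Choose $\zeta^*\le1/2$ so that $\xi_{hy}$ and $\xi_{hy}^{1-\gamma}$ are at most $1+\chi$, and so that Lemma 4 applies to every average of the $\xi_{hy}^{-\gamma}$. Define
$$L_n:=\sum_{j=0}^n\big(\theta(1+\chi)^2\big)^j,\qquad L_n':=\sum_{j=0}^n\big(\theta(1+\chi)\big)^j\le L_n\le K .$$
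Our bound on the value of arriving at $h$ with hidden balance $b$ is
$$\Psi_h(b):=U_h+u'(w_h)\,\Phi(L_nw_h,b).$$

**Step 1: feasible balances.** Fix a feasible strategy. Let $b_\varnothing=0$, let $e_h:=b_h+w_h-x_h$ be savings, and let $b_{hy}:=Re_h$. Along every path from $h$, the present value of wages is at most $L_n'w_h$. Consumption is positive, so the budget constraint gives $b_h>-L_n'w_h$. Thus $\Psi_h(b_h)$ is defined. At a terminal history, $u(x_h)\le u(w_h+b_h)=\Psi_h(b_h)$.

**Step 2: the value of savings after an action $a$.** Fix a nonterminal $h$ and drop it as a subscript on $w,x,b,e$. Let
$$M:=\theta(1+\chi)L_{n-1}w,\qquad p(a):=\sum_yf(y\mid a)\,\xi_{hy}^{-\gamma}.$$
Then $L_{n-1}w_{hy}/R\le M$ and $(1+\chi)M=(L_n-1)w$. Also, $\beta R\,u'(w_{hy})=u'(w)\xi_{hy}^{-\gamma}$. Homogeneity and monotonicity of $\Phi$, followed by Lemma 4, give
$$\begin{aligned}\beta\sum_yf(y\mid a)\,u'(w_{hy})\,\Phi(L_{n-1}w_{hy},Re)&\le u'(w)\,p(a)\,\Phi(M,e)\\&\le u'(w)\,\Phi((L_n-1)w,e)+Kw^{1-\gamma}(p(a)-1)^2 .\end{aligned}$$
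By (EE), $p(\alpha_h)=1$. Hence
$$|p(a)-1|=\Big|\sum_y[f(y\mid a)-f(y\mid\alpha_h)](\xi_{hy}^{-\gamma}-1)\Big|\le K\zeta_h|a-\alpha_h| .$$
For a suitable constant $K^*$, (1) therefore bounds the term $Kw^{1-\gamma}(p(a)-1)^2$ by $\ell_h(a)$.

**Step 3: the Bellman inequality.** By the definition of $\ell_h$,
$$u(x)-\kappa c(a)+\beta\sum_yf(y\mid a)U_{hy}=U_h+u'(w)\Phi(w,x-w)-\ell_h(a).$$
Add the bound from Step 2. Since $(x-w)+e=b$, superadditivity gives
$$\begin{aligned}u(x)-\kappa c(a)+\beta\sum_yf(y\mid a)\Psi_{hy}(Re)&\le U_h+u'(w)\big[\Phi(w,x-w)+\Phi((L_n-1)w,e)\big]\\&\le\Psi_h(b).\end{aligned}\tag{11}$$
If $T<\infty$, iterating (11) shows that the strategy yields at most $\Psi_\varnothing(0)=U_\varnothing$.

**Step 4: the infinite horizon.** Iterating (11) gives, with expectations under the deviation,
$$\mathbb E\sum_{t<N}\beta^t[u(x_t)-\kappa c(a_t)]\le U_\varnothing-\beta^N\,\mathbb E\,\Psi_{h_N}(b_{h_N}).$$
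Since $L'_\infty<L_\infty$, Step 1 implies
$$\Psi_h(b_h)\ge U_h+L_\infty w_h^{1-\gamma}\,u(1-L'_\infty/L_\infty)\ge U_h-Kw_h^{1-\gamma}.$$
At every date-$t$ history, $w_h^{1-\gamma}\le w_\varnothing^{1-\gamma}(\rho(1+\chi))^t$. If $\gamma=1$, we also have $|u(w_h)|\le|u(w_\varnothing)|+Kt$. Because $\rho\ge1$ and $\theta(1+\chi)<1$, both $w_h^{1-\gamma}$ and $|U_h|$ are at most $B(t+1)(\rho(1+\chi))^t$, for some $B$ independent of $h$. Hence
$$-\beta^N\,\mathbb E\,\Psi_{h_N}(b_{h_N})\le KB(N+1)(\theta(1+\chi))^N\to0 .$$
The deviation yields at most $U_\varnothing$. ∎

### A.4 Proof of Proposition 3

Let $\mathcal Y=\{L,H\}$ and $a_0=1$. For $p\in(0,1)$, let
$$f(L\mid a)=p\exp(1-a),\qquad c(a)=Ta+\tfrac12(a-1)^2 .$$
Take $\mathcal A$ to be an interval around $1$ on which $f(L\mid a)<1$ and $c'>0$. Likelihood ratios are monotone, the distribution function is log-linear, and log utility has decreasing absolute risk aversion. Condition 1 holds by Section 6.1.

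By (2), there is one contract satisfying (LIC) and (EE), up to scale. The relaxed solution is the one for which (IR) binds. With log utility, scale does not affect (GIC), so set $w_\varnothing=1$. From date $i$ to date $i+1$, the wage is multiplied by $\xi_{iL}$ or $\xi_{iH}$, where
$$\log\frac{\xi_{iH}}{\xi_{iL}}=\omega_i:=\frac{T}{p(T-i)},\qquad \xi_{iL}=p+(1-p)\exp(-\omega_i).$$

Take numbers $\eta_0,\dots,\eta_{T-1}$ and $z_0,\dots,z_T$ with $\sum_tz_t=0$. For small $r$, the agent can choose the actions $a_i=1-r\eta_i$ and consume $x_t=w_t+rz_t$. Let $F(r)$ be her payoff. Outputs remain independent, and output is low after action $a_i$ with probability $p\exp(r\eta_i)$.

Expand $\log(w_t+rz_t)$ to second order. By (LIC) and (EE), $F'(0)=0$. Moreover,
$$F''(0)=-(T+1)\sum_i\eta_i^2+2\sum_i\eta_iB_iZ_i-\sum_tz_t^2\,\mathbb E[w_t^{-2}],$$
where
$$B_i:=p\,(1/\xi_{iL}-1/\xi_{iH}),\qquad Z_i:=\sum_{t>i}z_t .$$
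The first term combines $p(T-i)\omega_i=T$ from expected log wages with $c''=1$. The second uses the fact that the derivative of $\mathbb E[1/w_t]$ at $r=0$ is $\sum_{i<t}\eta_iB_i$.

As $p\to1$, we have $\mathbb E[w_t^{-2}]\to1$ and
$$B_i\to\bar B_i:=1-\exp\!\big(-T/(T-i)\big)\ge1-\exp(-1).$$
Choose
$$Z_i=\sin\frac{\pi(i+1)}{T+1}\quad(i=-1,\dots,T),\qquad z_t=Z_{t-1}-Z_t,\qquad\eta_i=\frac{\bar B_iZ_i}{T+1}.$$
Then $\sum_tz_t=0$ and
$$\sum_tz_t^2=4\sin^2\!\Big(\frac{\pi}{2(T+1)}\Big)\sum_iZ_i^2\le\frac{\pi^2}{(T+1)^2}\sum_iZ_i^2 .$$
Therefore
$$\lim_{p\to1}F''(0)\ge\left[\frac{(1-\exp(-1))^2}{T+1}-\frac{\pi^2}{(T+1)^2}\right]\sum_iZ_i^2 .$$
The bracket is positive for $T\ge24$, because $25(1-\exp(-1))^2>9.98>\pi^2$. For $p$ close to one, the agent has a profitable deviation. So (GIC) fails at every reservation utility. ∎
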